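\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the quenched tail estimate for RWRS]
{A short proof of the quenched tail estimate for the random walk in
random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deuschel and Fukushima on the
quenched upper deviations of the random walk in a non-negative i.i.d.\
scenery with a power law tail. The upper bound comes from
Khas'minskii's lemma and one Chernoff bound for the resolvent of the
truncated scenery, without any decomposition into level sets. The same
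argument covers every dimension, every tail index and both regimes of
the exponent. It also gives the estimate for deviations on the linear
scale.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the upper tail of the random walk in random
scenery when the scenery is frozen. The model goes back to
Borodin~\cite{Bor79} and to Kesten and Spitzer~\cite{KS79}. One places
independent and identically distributed weights $z(x)$ on the sites of
$\Z^d$ and records the total weight $A_t$ that an independent random
walk collects up to time $t$.

Much of the literature on the tail of $A_t$ is annealed, meaning that
the scenery is averaged as well; see for example
\cite{AC07,GHK06,GKS07}. Quenched estimates for the Brownian motion in
Gaussian or bounded scenery were obtained by spectral methods
in~\cite{AC03a,AC03b,Cas04}. For a scenery with a power law tail,
Deuschel and Fukushima~\cite{DF19} found the stretched exponential rate
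at which the quenched probability of $\{A_t\ge t^\rho\}$ decays, and
applied it to a random walk in layered conductance. Their
sequel~\cite{DF20} treats the regime of polynomial decay and the lower
deviations. It takes the stretched exponential estimates, and the level
set bounds behind them, from~\cite{DF19}.

The upper bound is the hard part of~\cite{DF19}. There the scenery is
cut into level sets. The expected occupation time of each level set is
controlled by trimming the set and applying McDiarmid's inequality, with
separate computations for $d=1$, $d=2$ and $d\ge3$. The outcome is then
inserted into a moderate deviation theorem of Chen~\cite{Che01}.
Deviations on the linear scale require a further argument based on
Talagrand's inequality.

We show that these steps can be replaced by one elementary estimate.
Khas'minskii's lemma~\cite{Kha59} bounds the tail of $A_t$ in terms of
the resolvent $\sum_yG_\lambda(x,y)z(y)$. This is a weighted sum of
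independent variables. Once $z$ is truncated at its maximum in a box,
the Chernoff bound controls it using only the sum of the weights and the
largest weight. These two numbers give, respectively, the contribution
of the bulk of the scenery and that of its highest peak, and the second
is exactly what the lower bound achieves. The theorems below are those
of~\cite{DF19}, and our contribution is their proof, which is
self-contained. Remark~\ref{rem:credit} lists the ideas taken from
earlier work.

\section{Setting and results}
Let $d\ge1$ and $\alpha>0$. Under $\P$, the variables $z(x)$,
$x\in\Z^d$, are independent, identically distributed and non-negative,
with
\begin{equation}
 \P(z(0)>r)=r^{-\alpha+o(1)}\quad\text{as }r\to\infty.
 \label{tail}
\end{equation}
Under $P_x$, the process $(S_t)_{t\ge0}$ is the simple random walk on
$\Z^d$ that starts from $x$ and jumps at rate one. We put
\[
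 A_t=\int_0^t z(S_u)\dd u,\qquad
 \rho_0=\begin{cases}
 \frac{\alpha+1}{2\alpha},&d=1,\\[3pt]
 \frac{d}{2\alpha},&d\ge2.
 \end{cases}
\]

\begin{theorem}[{\cite[Theorem~1]{DF19}}]
\label{RWRS}
If $\rho>\rho_0\vee1$, then for $\P$-almost every scenery,
\begin{equation}
 P_0(A_t\ge t^\rho)=\exp\bigl\{-t^{p(\alpha,\rho)+o(1)}\bigr\}
 \quad\text{as }t\to\infty,
 \label{rwrs}
\end{equation}
with the exponent
\begin{equation}
 p(\alpha,\rho)=
 \begin{cases}
 \frac{2\alpha\rho}{\alpha+1}-1,
   &\rho\le\frac{\alpha+d}{\alpha}\text{ and }d=1,\\[4pt]
 \frac{2\alpha\rho-d}{2\alpha+d},
   &\rho\le\frac{\alpha+d}{\alpha}\text{ and }d\ge2,\\[4pt]
 \frac{\alpha(\rho-1)}{d},&\rho>\frac{\alpha+d}{\alpha}.
 \end{cases}
 \label{def-p}
\end{equation}
If $0<\rho<\rho_0\vee1$, then there is $C<\infty$ such that, for
$\P$-almost every scenery, $P_0(A_t\ge t^\rho)\ge t^{-C}$ for all large
$t$.
\end{theorem}

When $\rho_0<1$, we have $\alpha>1$ and so $\E[z(0)]<\infty$. The next
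result describes the threshold $\rho=1$ in this case.

\begin{theorem}[{\cite[Theorem~2]{DF19}}]
\label{LDP}
Assume $\rho_0<1$ and let $b>\E[z(0)]$. For $\P$-almost every scenery,
\[
 P_0(A_t\ge bt)=\exp\bigl\{-t^{p_*+o(1)}\bigr\}\quad\text{as }t\to\infty,
\]
where $p_*=\frac{\alpha-1}{\alpha+1}$ for $d=1$ and
$p_*=\frac{2\alpha-d}{2\alpha+d}$ for $d\ge2$.
\end{theorem}

The cases in~\eqref{def-p} can be treated together if one fixes the cost
of the deviation instead of its size. For $q\ge0$, define
\[
 \mu(q)=\frac{1+q}{2}\vee q,\qquad
 \nu(q)=\begin{cases}
 \frac{1+q}{2}\wedge1,&d=1,\\[3pt]
 q\wedge1,&d\ge2,
 \end{cases}
\]
and
\begin{equation}
 \Phi(q)=\nu(q)+\frac d\alpha\,\mu(q).
 \label{def-Phi}
\end{equation}
Informally, at the cost $\exp\{-t^q\}$ the walk can travel a distance
$t^{\mu(q)}$, find a site of height $t^{d\mu(q)/\alpha}$, and spend a
time $t^{\nu(q)}$ there. The function $\Phi$ is continuous and strictly
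increasing, with $\Phi(0)=\rho_0$ and $\Phi(1)=\frac{\alpha+d}{\alpha}$.
On $[0,1]$ it equals $(1+q)\frac{\alpha+1}{2\alpha}$ for $d=1$ and
$q+\frac{d(1+q)}{2\alpha}$ for $d\ge2$. On $[1,\infty)$ it equals
$1+\frac{dq}{\alpha}$. Therefore
\begin{equation}
 p(\alpha,\rho)=\Phi^{-1}(\rho)\quad\text{and}\quad p_*=\Phi^{-1}(1).
 \label{inverse}
\end{equation}

We write $|x|$ for the maximum norm and
$B(R)=\{x\in\Z^d\colon|x|\le R\}$. The positive constants $c$ and $C$
may change from line to line. They may depend on $d$, on the law of
$z(0)$ and on the parameters held fixed, but not on $t$ or on the
realization of $z$.

\section{Bounds on the continuous time random walk}
The three lemmas of this section are classical and do not involve the
scenery. We include their proofs. Let $p_t(x,y)=P_x(S_t=y)$.

\begin{lemma}
\label{lem:walk}
Let $t,n\ge1$ be real numbers and $R=\sqrt{nt}\vee n$. Then
\begin{gather}
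 P_0\Bigl(\max_{0\le u\le t}|S_u|>R\Bigr)\le 2d\,e^{-n/3},
 \label{exit}\\
 p_t(0,x)\ge ct^{-d/2}
 \exp\Bigl\{-Cn\Bigl(1\vee\log\frac nt\Bigr)\Bigr\}
 \quad\text{for }x\in B(R),
 \label{reach}
\end{gather}
where $c$ and $C$ depend only on $d$. For $n=t^q$, the radius is
$R=t^{\mu(q)}$.
\end{lemma}

\begin{proof}
The coordinates $S^i_t$ are independent, and each is the difference of
two independent Poisson variables with mean $s=t/(2d)$. Put
$\theta=n/R\le1$. Then
\[
 \log E_0\bigl[e^{\pm\theta S^i_t}\bigr]=2s(\cosh\theta-1)
 \le\tfrac23t\theta^2\le\tfrac23n,
\]
and~\eqref{exit} follows from Doob's maximal inequality, since
$\theta R=n$.

Let $w$ be the Poisson mass function with mean $s$, and let $I$ be the
set of integers $j\ge0$ with $|j-s|\le2\sqrt s$. By the Chebyshev and
Cauchy--Schwarz inequalities,
$\sum_{j\in I}w(j)^2\ge(3/4)^2/\#I\ge ct^{-1/2}$. For $j\in I$ and
integers $0\le k\le R$, we have $j+k\le s+3R$, and so
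$w(j+k)\ge w(j)(1+3R/s)^{-R}$. Hence
\[
 P_0(S^i_t=\pm k)\ge\sum_{j\in I}w(j+k)w(j)
 \ge ct^{-1/2}(1+6dR/t)^{-R}.
\]
Multiplying over the coordinates gives~\eqref{reach}, because $R^2/t=n$
if $n\le t$, and $R=n$ otherwise.
\end{proof}

For $\lambda>0$ and $f\ge0$, let
\[
 G_\lambda(x,y)=\int_0^\infty e^{-\lambda u}p_u(x,y)\dd u,\qquad
 G_\lambda f(x)=\sum_yG_\lambda(x,y)f(y),
\]
and let $g_\lambda=G_\lambda(0,0)$.

\begin{lemma}
\label{lem:green}
We have $\sum_yG_\lambda(x,y)=1/\lambda$ and
$G_\lambda(x,y)\le g_\lambda$. If $q\ge0$ is fixed and
$\lambda=t^{q-1}$, then
\begin{equation}
 t^qg_\lambda=t^{\nu(q)+o(1)}\quad\text{as }t\to\infty.
 \label{green}
\end{equation}
\end{lemma}

\begin{proof}
The first identity is clear. By Fourier inversion,
\[
 G_\lambda(0,x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
 \frac{\cos(\xi\cdot x)}{\lambda+\psi(\xi)}\dd\xi,
\]
where $\psi(\xi)=d^{-1}\sum_i(1-\cos\xi_i)$ is comparable to $|\xi|^2$.
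Thus $G_\lambda\le g_\lambda$. Moreover, $g_\lambda$ is comparable to
$1/\lambda$ for $\lambda\ge1$. For $\lambda\le1$, it is comparable to
$\lambda^{-1/2}$, $\log(2/\lambda)$ and $1$ when $d=1$, $d=2$ and
$d\ge3$ respectively. This gives~\eqref{green}.
\end{proof}

Let $\ell_t=\int_0^t1_{\{S_u=0\}}\dd u$. Both parts of the next lemma
come from Kac's moment formula (see~\cite{FP99}), and the second part is
Khas'minskii's lemma~\cite{Kha59}.

\begin{lemma}
\label{lem:kac}
Let $\lambda,t,a>0$.
\begin{enumerate}
\item[(i)] $P_0(\ell_t\ge a)\ge e^{-a/g_\lambda}-e^{-\lambda t}$.
\item[(ii)] Let $f\ge0$ vanish outside a finite set $B\ni0$, and let
$K>0$ satisfy $G_\lambda f\le K$ on $B$. Then for $\theta\in(0,1)$,
\[
 P_0\Bigl(\int_0^tf(S_u)\dd u\ge a\Bigr)
 \le\frac1{1-\theta}\exp\Bigl\{\lambda t-\frac{\theta a}K\Bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be an exponential time of rate $\lambda$, independent of $S$,
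and put $F=\int_0^Tf(S_u)\dd u$. By the Markov property, with $x_0=0$,
\begin{align*}
 E_0[F^k]
 &=k!\int_{0<u_1<\dots<u_k}e^{-\lambda u_k}
   E_0\bigl[f(S_{u_1})\cdots f(S_{u_k})\bigr]\dd u_1\cdots\dd u_k\\
 &=k!\sum_{x_1,\dots,x_k\in B}\,\prod_{i=1}^k
   G_\lambda(x_{i-1},x_i)f(x_i).
\end{align*}
For $f=1_{\{0\}}$ these moments are $k!\,g_\lambda^k$, so $\ell_T$ is
exponentially distributed with mean $g_\lambda$. Part (i) follows from
$\{\ell_T\ge a\}\subset\{\ell_t\ge a\}\cup\{T>t\}$.

In (ii), summing over $x_k,\dots,x_1$ in turn gives
$E_0[F^k]\le k!\,K^k$, and hence $E_0[e^{\theta F/K}]\le1/(1-\theta)$.
Since $T>t$ has probability $e^{-\lambda t}$,
\[
 e^{-\lambda t}P_0\Bigl(\int_0^tf(S_u)\dd u\ge a\Bigr)
 \le P_0(F\ge a)\le\frac{e^{-\theta a/K}}{1-\theta}.\qedhere
\]
\end{proof}

\section{Proofs for the random walk in random scenery}
We use the familiar fact that $\P$-almost surely,
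\begin{equation}
 \max_{B(R)}z=R^{d/\alpha+o(1)}\quad\text{as }R\to\infty.
 \label{extreme}
\end{equation}
Indeed, for $0<\epsilon<d/\alpha$, the assumption~\eqref{tail} gives
\begin{align*}
 \P\bigl(z(x)>|x|^{d/\alpha+\epsilon}\bigr)
 &=|x|^{-d-\alpha\epsilon+o(1)},\\
 \P\Bigl(\max_{B(R)}z\le R^{d/\alpha-\epsilon}\Bigr)
 &\le\exp\bigl\{-R^{\alpha\epsilon+o(1)}\bigr\}.
\end{align*}
These are summable over $x\in\Z^d$ and $R\in\N$ respectively, so the
Borel--Cantelli lemma applies. Once $q$ is fixed, we abbreviate
$\mu=\mu(q)$ and $\nu=\nu(q)$.

\subsection{Lower bounds of Theorem~\ref{RWRS}}
\begin{proposition}
\label{prop:lower}
Let $q\ge0$ and $\rho<\Phi(q)\vee1$. Then $\P$-almost surely, for all
large $t$,
\[
 P_0(A_t\ge t^\rho)\ge\exp\{-Ct^q\log t\}.
\]
\end{proposition}

\begin{proof}
It is convenient to prove the bound at time $2t$. Suppose first that
$\rho<\Phi(q)$. Let $x$ maximize $z$ on $B(t^\mu)$, and put
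$\lambda=t^{q-1}$ and $a=t^qg_\lambda/2$. By~\eqref{green}
and~\eqref{extreme}, we have $az(x)=t^{\Phi(q)+o(1)}\ge(2t)^\rho$ for
large $t$. It is therefore enough for the walk to be at $x$ at time $t$
and to spend a time $a$ there during $[t,2t]$. By
Lemma~\ref{lem:kac}(i) and~\eqref{reach} with $n=t^q$,
\begin{align*}
 P_0\bigl(A_{2t}\ge(2t)^\rho\bigr)
 &\ge p_t(0,x)\,P_0(\ell_t\ge a)\\
 &\ge p_t(0,x)\bigl(e^{-t^q/2}-e^{-t^q}\bigr)
 \ge\exp\{-Ct^q\log t\}.
\end{align*}

Now suppose that $\rho<1$, and let
$Y=\int_t^{2t}(z(S_u)\wedge1)\dd u$. By~\eqref{reach} with $n=1$ and the
strong law of large numbers, there is $c_1>0$ such that almost surely,
for large $t$,
\[
 E_0[Y]\ge ct^{1-d/2}\sum_{y\in B(\sqrt t)}(z(y)\wedge1)\ge c_1t.
\]
Since $Y\le t$, this forces $P_0(Y\ge c_1t/2)\ge c_1/2$. Hence
$P_0(A_{2t}\ge(2t)^\rho)\ge c_1/2$ for large $t$.
\end{proof}

The case $q=0$ is the polynomial bound in Theorem~\ref{RWRS}. If
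$\rho>\rho_0\vee1$, then by~\eqref{inverse} the proposition applies to
every $q>p(\alpha,\rho)$. Letting $q\downarrow p(\alpha,\rho)$ along a
sequence gives the lower bound in~\eqref{rwrs}.

\begin{remark}
The application to the layered conductance in~\cite{DF19} also needs the
lower bounds with the endpoint pinned at the origin. They follow at
once. Proposition~\ref{prop:lower}, with $\rho$ slightly increased,
gives $P_0(A_t\ge(2t)^\rho)\ge e^{-n/4}$ for $n=Ct^q\log t$.
By~\eqref{exit}, adding the constraint $|S_t|\le\sqrt{nt}\vee n$ removes
at most half of this probability for large $t$. By~\eqref{reach} and the
Markov property, $P_0(A_{2t}\ge(2t)^\rho,\,S_{2t}=0)$ is then at least
$\exp\{-t^{q+o(1)}\}$, and at least a negative power of $t$ when $q=0$.
\end{remark}

\subsection{Upper bound of Theorem~\ref{RWRS}}
Apart from~\eqref{extreme}, the only information needed about the
scenery is the following Chernoff bound.

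\begin{lemma}
\label{lem:chernoff}
Let $\lambda,M,s>0$ and $\delta\in(0,1)$, and put $m=\E[z(0)\wedge M]$.
For every $x\in\Z^d$,
\[
 \P\Bigl(G_\lambda(z\wedge M)(x)>(1+\delta)\frac m\lambda
 +sMg_\lambda\Bigr)\le e^{-\delta s}.
\]
\end{lemma}

\begin{proof}
Let $X=\delta G_\lambda(z\wedge M)(x)/(Mg_\lambda)$. By
Lemma~\ref{lem:green}, $X$ is a sum of independent variables with values
in $[0,\delta]$, and $\E[X]=\delta m/(\lambda Mg_\lambda)$. Since
$e^v\le1+(1+\delta)v$ on $[0,\delta]$, we get
$\E[e^X]\le e^{(1+\delta)\E[X]}$. Markov's inequality yields
$\P(X>(1+\delta)\E[X]+\delta s)\le e^{-\delta s}$, which is the claim.
\end{proof}

\begin{proposition}
\label{prop:upper}
Let $q>0$ and $\rho>\Phi(q)\vee1$. Then $\P$-almost surely, for all
large $t$,
\[
 P_0(A_t\ge t^\rho)\le\exp\{-ct^q\}.
\]
\end{proposition}

\begin{proof}
Fix $\delta,\epsilon\in(0,1)$ and set
\begin{gather*}
 \lambda=t^{q-1},\qquad B=B(t^\mu),\qquad M=t^{d\mu/\alpha+\epsilon},\\
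 m=\E[z(0)\wedge M],\qquad
 K=(1+\delta)\frac m\lambda+t^\epsilon Mg_\lambda.
\end{gather*}
By Lemma~\ref{lem:chernoff}, the probability that $G_\lambda(z\wedge M)$
exceeds $K$ somewhere in $B$ is at most
$\#B\cdot e^{-\delta t^\epsilon}$, which is summable over $t\in\N$.
By~\eqref{extreme}, we have $z\le M$ on $B$ for large $t$. So almost
surely, for all large $t\in\N$, the function $f=z1_B$ satisfies
$G_\lambda f\le K$ on $B$.

Apply Lemma~\ref{lem:kac}(ii) to $f$, with $\theta=1/(1+\delta)$ and
$a=a_t=(1+\delta)^2t^qK$. We have $A_t=\int_0^tf(S_u)\dd u$ unless the
walk leaves $B$ by time $t$, and that event is covered by~\eqref{exit}
with $n=t^q$. Thus almost surely, for all large $t\in\N$,
\begin{equation}
 P_0(A_t\ge a_t)\le\frac2\delta\,e^{-\delta t^q}+2d\,e^{-t^q/3}.
 \label{key}
\end{equation}
By~\eqref{green} and~\eqref{def-Phi}, the level $a_t$ is the sum of a
bulk term and a peak term:
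\begin{equation}
 a_t=(1+\delta)^3\,tm+t^{\Phi(q)+2\epsilon+o(1)}.
 \label{level}
\end{equation}

It remains to bound $m=\int_0^M\P(z(0)>r)\dd r$. If $\alpha\ge1$, then
$m\le t^{o(1)}$. If $\alpha<1$, then $m\le M^{1-\alpha+o(1)}$, and so
\[
 tm\le t^{1-d\mu+d\mu/\alpha+\epsilon+o(1)}
 \le t^{\Phi(q)+\epsilon+o(1)}.
\]
Here we used $1-d\mu\le\nu$, which holds because $\mu\ge\frac12$, and
also $\nu\ge\frac12$ when $d=1$. In both cases,
$a_t\le t^{(\Phi(q)\vee1)+2\epsilon+o(1)}$. If $\epsilon$ is small, then
$a_{\lceil t\rceil}\le t^\rho$ for all large real $t$. Since
$A_t\le A_{\lceil t\rceil}$, the claim follows from~\eqref{key}.
\end{proof}

If $\rho>\rho_0\vee1$, then by~\eqref{inverse} the proposition applies
to every $q\in(0,p(\alpha,\rho))$. Letting $q\uparrow p(\alpha,\rho)$
along a sequence gives the upper bound in~\eqref{rwrs}. This completes
the proof of Theorem~\ref{RWRS}.

\begin{remark}
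\label{rem:credit}
The strategy of the lower bound, a visit to the highest peak in a box,
is that of Deuschel and Fukushima. So is the first step of the upper
bound, which confines the walk to the box and truncates the scenery at
its maximum there. Khas'minskii's lemma is the basis of the upper bound
in Chen's theorem~\cite{Che01}, as the appendix of~\cite{DF19} explains.
A resolvent also appears in their proof of Theorem~\ref{LDP}, again
following~\cite{Che01}, where it is applied to the lowest layer
$z\wedge t^\epsilon$ only.

The difference here is that the resolvent is applied to the whole
truncated scenery. The error term in Lemma~\ref{lem:chernoff} involves
only the largest possible summand $Mg_\lambda$. For this reason, neither
the geometry of the level sets nor the off-diagonal decay of the heat
kernel enters the bound on the resolvent. In the lower bounds, the
exponential law of $\ell_T$ and a first moment estimate take the place
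of Chen's theorem, the Darling--Kac theorem and the random ergodic
theorem, all of which are used in~\cite{DF19}.
\end{remark}

\subsection{Proof of Theorem~\ref{LDP}}
If $q>p_*$, choose $\rho\in(1,\Phi(q))$. Then $bt\le t^\rho$ for large
$t$, and Proposition~\ref{prop:lower} gives
$P_0(A_t\ge bt)\ge\exp\{-Ct^q\log t\}$.

If $0<q<p_*$, choose $\delta$ and $\epsilon$ so small that
$(1+\delta)^3\E[z(0)]<b$ and $\Phi(q)+2\epsilon<1$. The
estimates~\eqref{key} and~\eqref{level} do not involve $\rho$, and they
hold for every $q>0$. Since $m\le\E[z(0)]$, we get
$a_{\lceil t\rceil}\le bt$ and hence $P_0(A_t\ge bt)\le\exp\{-ct^q\}$
for large $t$. Letting $q\to p_*$ from each side along a sequence
finishes the proof.\qed

\section{Open problems}
The argument above does not settle the following questions
from~\cite{DF19}.
\begin{enumerate}
\item For an exact Pareto tail, what replaces the factor $t^{o(1)}$
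in~\eqref{rwrs}? A sharp answer would have to account for the
fluctuations of the heights and positions of the highest peaks, which
are hidden in~\eqref{extreme}.
\item At what rate does $P_0(A_t\le bt)$ decay when $b<\E[z(0)]$? A
stretched exponential upper bound is proved in~\cite{DF20}.
Lemma~\ref{lem:kac}(ii) says nothing about this side of the
distribution.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AC03b}
A.~Asselah and F.~Castell.
\newblock Large deviations for Brownian motion in a random scenery.
\newblock {\em Probab. Theory Related Fields}, 126(4):497--527, 2003.

\bibitem{AC03a}
A.~Asselah and F.~Castell.
\newblock Quenched large deviations for diffusions in a random Gaussian
shear flow drift.
\newblock {\em Stochastic Process. Appl.}, 103(1):1--29, 2003.

\bibitem{AC07}
A.~Asselah and F.~Castell.
\newblock A note on random walk in random scenery.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.},
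43(2):163--173, 2007.

\bibitem{Bor79}
A.~N. Borodin.
\newblock A limit theorem for sums of independent random variables
defined on a recurrent random walk.
\newblock {\em Dokl. Akad. Nauk SSSR}, 246(4):786--787, 1979.

\bibitem{Cas04}
F.~Castell.
\newblock Moderate deviations for diffusions in a random Gaussian shear
flow drift.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.},
40(3):337--366, 2004.

\bibitem{Che01}
X.~Chen.
\newblock Moderate deviations for Markovian occupation times.
\newblock {\em Stochastic Process. Appl.}, 94(1):51--70, 2001.

\bibitem{DF19}
J.-D. Deuschel and R.~Fukushima.
\newblock Quenched tail estimate for the random walk in random scenery
and in random layered conductance.
\newblock {\em Stochastic Process. Appl.}, 129(1):102--128, 2019.
arXiv:1605.02374.

\bibitem{DF20}
J.-D. Deuschel and R.~Fukushima.
\newblock Quenched tail estimate for the random walk in random scenery
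and in random layered conductance II.
\newblock {\em Electron. J. Probab.}, 25:Paper No.~75, 28 pp., 2020.
arXiv:1905.09410.

\bibitem{FP99}
P.~J. Fitzsimmons and J.~Pitman.
\newblock Kac's moment formula and the Feynman--Kac formula for additive
functionals of a Markov process.
\newblock {\em Stochastic Process. Appl.}, 79(1):117--134, 1999.

\bibitem{GHK06}
N.~Gantert, R.~van~der Hofstad, and W.~K\"onig.
\newblock Deviations of a random walk in a random scenery with stretched
exponential tails.
\newblock {\em Stochastic Process. Appl.}, 116(3):480--492, 2006.

\bibitem{GKS07}
N.~Gantert, W.~K\"onig, and Z.~Shi.
\newblock Annealed deviations of random walk in random scenery.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.},
43(1):47--76, 2007.

\bibitem{KS79}
H.~Kesten and F.~Spitzer.
\newblock A limit theorem related to a new class of self-similar
processes.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 50(1):5--25, 1979.

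\bibitem{Kha59}
R.~Z. Khas'minskii.
\newblock On positive solutions of the equation $\mathfrak{A}u+Vu=0$.
\newblock {\em Theory Probab. Appl.}, 4(3):309--318, 1959.

\end{thebibliography}
\end{document}
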